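\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\Kbar}{\overline{\mathsf{K}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\modd}{\mathsf{mod}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
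\DeclareMathOperator{\OCM}{\mathsf{\Omega CM}}
\DeclareMathOperator{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\AR}{\mathsf{AR}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\IH}{IH}
\numberwithin{equation}{section}

\begin{document}
\title[Grothendieck groups and the topology of singularities]{Relations for Grothendieck groups and the topology of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Grothendieck group of an isolated complex singularity is the topological K-group $K^0$ of its link whenever the singularity has a non-commutative resolution. This applies if there are finitely many indecomposable Cohen-Macaulay modules, or finitely many indecomposable syzygies of them, or if there is a cluster tilting module. The group $K^1$ of the link is then free, and in these three cases it records the dependencies among the defining relations. For an algebra of finite global dimension over a possibly non-isolated singularity, we show that the local intersection cohomology is a quotient of the rational Grothendieck group and vanishes in odd degrees. As applications, we obtain sharp lower bounds for the number of simple modules, and a Gorenstein terminal threefold singularity with no non-commutative resolution.
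\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be the local ring of a Cohen-Macaulay complex analytic singularity and $\Lambda$ an $R$-order. The Grothendieck group of the category $\CM\Lambda$ of Cohen-Macaulay modules is defined by a presentation
\[
\KKK_0(\CM\Lambda)=\KKK_0(\CM\Lambda,0)/\Ex(\CM\Lambda).
\]
Here, in the notation of \cite{en}, the group $\KKK_0(\CM\Lambda,0)$ is free on the indecomposable objects, and each short exact sequence contributes a generator to $\Ex(\CM\Lambda)$. The Auslander-Reiten (AR) sequences span a subgroup $\AR(\CM\Lambda)$. A category is \emph{of finite type} if it has finitely many indecomposables, and in this case the presentation becomes finite.

\begin{theorem}[{\cite{but,ar}, \cite[Theorem 13.7]{yo}}]\label{butler}
If $\CM R$ is of finite type, then $\AR(\CM R)=\Ex(\CM R)$. The same is true for orders over complete local rings.
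\end{theorem}

The converse was proved for artin algebras in \cite{au}, and studied in higher dimensions in \cite{hi,ko,en}. In particular, Enomoto \cite[Corollary 5.3]{en} proved, for isolated singularities over a complete base ring, that $\AR=\Ex$ forces the category $\OCM\Lambda$ of syzygies to be of finite type. These results concern generators for the relations. We study what the relations measure.

\begin{question}\label{q}
Suppose that $\CM\Lambda$, or only $\OCM\Lambda$, is of finite type. Which invariant of the singularity is $\KKK_0(\CM\Lambda)$, and what are the dependencies among its relations?
\end{question}

Two classical cases suggest an answer in terms of the link $L$ of the singularity. For a rational surface singularity, $\KKK_0(\CM R)\cong\Z\oplus H^2(L,\Z)$ by Mumford's description of the class group \cite{mu}. For an isolated quotient singularity, the presentation of $\KKK_0(\CM R)$ in \cite{ar} has the same form as that of the K-theory of a spherical space form \cite{at}. In general, either hypothesis of Question \ref{q} for $\Lambda=R$ gives a \emph{non-commutative resolution}, that is, a faithful module $M$ such that $\End_R(M)$ has finite global dimension. Dao, Iyama, Takahashi and Vial \cite[Corollary 2.2]{ditv} deduced from such an $M$ that the Grothendieck group is finitely generated, provided that $M$ is locally a generator outside a closed set of dimension at most one.

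Our first result computes this group for every isolated singularity with a non-commutative resolution. We write $K^0$ and $K^1$ for complex topological K-theory.

\begin{theoremi}[{\upshape = Theorem \ref{link}}]\label{A}
Let $R$ be an analytic domain with an isolated singularity and link $L$. Suppose that $\Gamma=\End_R(M)$ has finite global dimension for a faithful $R$-module $M$. Then the following hold.
\begin{enumerate}
\item Restriction to the link is an isomorphism $\KKK_0(\modd R)\cong K^0(L)$.
\item $K^1(L)$ is a free abelian group.
\item If $M$ is locally free on the punctured spectrum, then there is an exact sequence
\[
0\to K^1(L)\to\KKK_0(\fl\Gamma)\xrightarrow{\ \chi\ }\KKK_0(\modd\Gamma)\to K^0(L)\to0,
\]
where $\fl\Gamma$ is the category of modules of finite length.
\end{enumerate}
\end{theoremi}

If $\CM R=\add M$, then $\KKK_0(\modd\Gamma)=\KKK_0(\CM R,0)$, and $\chi$ sends the simple module of a non-free indecomposable to its AR relation. Thus $K^0(L)$ and $K^1(L)$ answer the two parts of Question \ref{q} for $\Lambda=R$.

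Our second result allows non-commutative orders and non-isolated singularities of $R$. The cohomology of the link is replaced by the local intersection cohomology $\IH^*(R)$ with rational coefficients.

\begin{theoremi}[{\upshape = Theorems \ref{ih} and \ref{order}}]\label{B}
Let $R$ be a reduced equidimensional analytic algebra, and let $\Gamma$ be a faithful module-finite $R$-algebra of finite global dimension with $s$ simple modules. Then $\IH^*(R)$ is a quotient of $\KKK_0(\modd\Gamma)\otimes\Q$, and
\[
\IH^{\mathrm{odd}}(R)=0,\qquad \sum_i\dim_\Q\IH^i(R)\le s.
\]
If $R$ is a Cohen-Macaulay domain and $\Lambda$ is an $R$-order with at most an isolated singularity such that $\OCM\Lambda$ is of finite type, then $\IH^*(R)$ is a quotient of $\KKK_0(\CM\Lambda)\otimes\Q$.
\end{theoremi}

The bound is attained for all generic determinantal singularities (Example \ref{det}). Theorem \ref{B} also applies to the center of every prime algebra of finite global dimension which is finite over a finitely generated center (Corollary \ref{center}). This is a topological counterpart of the theorem of Stafford and Van den Bergh \cite{sv} that centers of homologically homogeneous algebras have rational singularities.

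It is asked in \cite[Question 1.2]{ditv} which rings have a non-commutative resolution. For normal surface singularities the answer is the rational ones \cite[Corollary 3.3]{ditv}. In dimension three, Theorem \ref{A} gives an obstruction which occurs even among compound Du Val singularities.

\begin{theoremi}[{\upshape = Theorem \ref{three}}]\label{Cthm}
If an isolated threefold singularity has a non-commutative resolution, then $H_2(L,\Z)$ is torsion-free. In particular, the Gorenstein terminal singularity $\C\{x,y,z,w\}/(x^2+y^3+z^3+w^3)$ has no non-commutative resolution.
\end{theoremi}

All three theorems come from one construction. A finite bimodule resolution of $\Gamma$ gives a correspondence on a resolution of singularities $X$, which is generically a multiple of the diagonal. On the fiber over the singular point, we deform the tautological family of $\Gamma$-modules continuously to a semisimple family. The correspondence then becomes a sum of $s$ external products (Proposition \ref{key}).

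Decomposing the diagonal in order to generate cohomology is a well-known method \cite{es,na}. The closest results known to us are those of Kaledin \cite{ka}, who showed that the fibers of a resolution with a tilting bundle have algebraic cohomology, and of P\u{a}durariu \cite{pa}, who related intersection cohomology to non-commutative resolutions of certain reductive quotients. We assume neither a derived equivalence with a resolution nor a quotient presentation. Restriction of Cohen-Macaulay modules to the link was used for hypersurfaces in \cite{bs}.

Our arguments need the complex numbers, and for non-commutative orders we obtain only the rational surjection of Theorem \ref{B}. We give no sufficient condition for a non-commutative resolution to exist.

Section \ref{sec2} collects the algebraic and topological tools. Section \ref{sec3} constructs the correspondence and decomposes it. Section \ref{sec4} contains the general results on algebras of finite global dimension, and Section \ref{sec5} applies them.

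\subsection{Notation and conventions}
Throughout, $R$ is a \emph{reduced equidimensional quotient of $\C\{z_1,\dots,z_n\}$ of dimension $d\ge1$}. The corresponding germ $(Y,o)$ is represented by a closed analytic subset $Y$ of a small open ball about $o=0\in\C^n$, and we shrink the ball whenever necessary. A finitely generated $R$-module and a coherent sheaf on $Y$ representing it are denoted by the same letter.

Modules are finitely generated right modules unless stated otherwise. A module-finite $R$-algebra is \emph{faithful} if it is faithful as an $R$-module. Since $R$ is henselian, module-finite $R$-algebras are semiperfect. For Cohen-Macaulay $R$, an \emph{$R$-order} is a non-zero module-finite $R$-algebra which is maximal Cohen-Macaulay over $R$.

\section{Preliminaries}\label{sec2}
We begin with the algebraic side. Let $\Gamma$ be a module-finite $R$-algebra of finite global dimension. Our statements are Morita invariant, so we assume that $\Gamma$ is basic, with primitive orthogonal idempotents $e_1,\dots,e_s$. We write $S_a$ and $T_a$ for the simple tops of $e_a\Gamma$ and $\Gamma e_a$; they are one-dimensional. The groups $\KKK_0(\fl\Gamma)$ and $\KKK_0(\modd\Gamma)$ are free on the $[S_a]$ and on the $[e_a\Gamma]$ respectively. The inclusion of categories induces a map
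\[
\chi:\KKK_0(\fl\Gamma)\to\KKK_0(\modd\Gamma),\qquad\text{and we put}\quad \Kbar_0(\Gamma):=\Coker\chi .
\]

For an order $\Lambda$, the category $\OCM\Lambda$ consists of the modules which embed into a projective module with Cohen-Macaulay cokernel. We say that $\Lambda$ has \emph{at most an isolated singularity} if $\Lambda_{\mathfrak p}$ has global dimension $\dim R_{\mathfrak p}$ for all non-maximal primes $\mathfrak p$. In this case Cohen-Macaulay modules are projective at these primes. The following standard fact links representation-finiteness to global dimension.

\begin{proposition}\label{gldim}
Let $R$ be a Cohen-Macaulay domain, $\Lambda$ an $R$-order and $M\in\CM\Lambda$. Suppose that $\add M$ is $\CM\Lambda$, or $\OCM\Lambda$, or an $l$-cluster tilting subcategory of $\CM\Lambda$. Put $\Gamma:=\End_\Lambda(M)$.
\begin{enumerate}
\item $\Gamma$ is faithful and has finite global dimension.
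\item If $\Lambda$ has at most an isolated singularity, then $\Hom_\Lambda(M,-)$ induces a surjection $\KKK_0(\CM\Lambda)\to\Kbar_0(\Gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The algebra $\Gamma$ is faithful because $M$ is non-zero and torsion-free. A second syzygy of any $\Gamma$-module has the form $\Hom_\Lambda(M,F_0)$ with $F_0\in\modd\Lambda$. Since $\Lambda\in\add M$, right $(\add M)$-approximations give exact sequences $0\to F_{i+1}\to M_i\to F_i\to0$ which stay exact under $\Hom_\Lambda(M,-)$. It suffices to show that $F_i\in\add M$ for some $i$ independent of $F_0$.

The depth lemma gives $F_d\in\CM\Lambda$, which settles the first case. In the second case, compose $F_{d+1}\to M_d$ with an embedding of $M_d$ into a projective module with Cohen-Macaulay cokernel. The composite has Cohen-Macaulay cokernel, so $F_{d+1}\in\add M$. In the third case $F_{d+l-1}\in\add M$ by \cite{iy}.

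(2) For $F\in\CM\Lambda$, the module $\Ext^1_\Lambda(M,F)$ has finite length. Hence $\Hom_\Lambda(M,-)$ is exact on $\CM\Lambda$ up to modules of finite length, and the map is defined. Its image contains the classes of the projective modules.
\end{proof}

Next we fix the topological notation. For a closed subset $Z$ of a metrizable space $T$, put $K^*_Z(T):=K^*(T,T\setminus Z)$. A bounded complex $C$ of vector bundles which is exact outside $Z$ has a class $[C]\in K^0_Z(T)$ and a Chern character $\operatorname{ch}[C]\in H^{\mathrm{even}}_Z(T,\Q)$. These are compatible with pullbacks and products, and are homotopy invariant.

Let $X$ be a complex manifold, and let $Z\subset X\times T$ be closed and proper over $T$, with image in a closed set $Z'$. Integration over $X$ is a $K^*(T)$-linear map
\[
\textstyle\int_X:K^*_Z(X\times T)\to K^*_{Z'}(T)
\]
which commutes with base change in $T$ and with connecting maps. There is a similar map in rational cohomology. A proper holomorphic map $f$ of complex manifolds has a Gysin map $f_!$ satisfying the projection formula. A coherent sheaf on a complex manifold has a class in $K^0$ of each relatively compact open subset, and this class is additive. We use the Riemann-Roch theorem in the following forms.

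\begin{proposition}[\cite{ah,bfm,le}]\label{rr}
Let $C$ be a bounded complex of holomorphic vector bundles on a complex manifold $X$.
\begin{enumerate}
\item If $C$ resolves a vector bundle $F$ on a closed submanifold $Z$, then $[C]\in K^0_Z(X)$ is the image of $[F]$ under the Thom isomorphism.
\item If $C$ is exact outside a compact set, then $\int_X[C]=\sum_q(-1)^q\dim\mathbb H^q(X,C)$.
\item If $f:X\to X'$ is a projective morphism of complex manifolds, then $f_![C]=\sum_q(-1)^q[R^qf_*C]$ on each relatively compact open subset of $X'$.
\end{enumerate}
\end{proposition}

Suppose that $R$ has an isolated singularity. Then $U:=Y\setminus\{o\}$ is a complex manifold which retracts onto the \emph{link} $L$, the intersection of $Y$ with a small sphere. The link is a closed manifold of dimension $2d-1$. Taking classes of coherent sheaves defines
\[
\res:\KKK_0(\modd R)\to K^0(U)=K^0(L).
\]
If $F$ is locally free on $U$, then $\res[F]$ is the class of the vector bundle $F|_L$.

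Finally we recall intersection cohomology. Let $\II$ be the intersection complex of $Y$, shifted so that it is the constant sheaf $\Q$ in degree $0$ on the smooth locus. We put $\IH^k(R):=H^k(i^*\II)$, where $i:\{o\}\to Y$ is the inclusion. For an isolated singularity this is $H^k(L,\Q)$ for $k<d$ and zero otherwise.

\begin{proposition}[\cite{bbd,sa}]\label{ic}
The following hold.
\begin{enumerate}
\item $\Hom(\II,\II[k])=0$ for $k<0$. An endomorphism of $\II$ which is invertible on a dense Zariski open subset is invertible.
\item $H^k(i^*\II)=0$ for $k\ge d$, and $H^k(i^!\II)=0$ for $k\le d$.
\item For a projective resolution of singularities $\pi:X\to Y$, the complex $\II$ is a direct summand of $R\pi_*\Q_X$.
\end{enumerate}
\end{proposition}

\section{Families of modules and the diagonal}\label{sec3}
\emph{In this section, $\Gamma$ is a faithful basic module-finite $R$-algebra of finite global dimension.} We attach a K-theory class to any two families of $\Gamma$-modules, and compute it when one of the families lies over $o$.

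\subsection{Resolution of the diagonal}
Regard $\Gamma$ as a coherent sheaf of algebras on $Y$. We consider coherent sheaves on $Y\times Y$ with commuting actions of $\pr_1^*\Gamma$ on the left and of $\pr_2^*\Gamma$ on the right. Examples are $\Gamma e_a\boxtimes e_b\Gamma$ and the diagonal $\Delta_*\Gamma$.

\begin{proposition}\label{diag}
After shrinking $Y$, there is a finite resolution $P_\bullet\to\Delta_*\Gamma$ with the following properties.
\begin{enumerate}
\item Each $P_j$ is a finite direct sum of sheaves $\Gamma e_a\boxtimes e_b\Gamma$.
\item Multiplication by $\pr_1^*z_k-\pr_2^*z_k$ on $P_\bullet$ is null-homotopic for each $k$.
\item $S_a\otimes_\Gamma P_\bullet$ and $P_\bullet\otimes_\Gamma T_a$ are projective resolutions of $S_a$ and $T_a$ respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $O:=\OO_{Y\times Y,(o,o)}$ and $\Gamma^e:=\Gamma\otimes_RO\otimes_R\Gamma^{\mathrm{op}}$. This algebra is module-finite over the henselian local ring $O$, and its indecomposable projective modules are the stalks of the $\Gamma e_a\boxtimes e_b\Gamma$. Let $P_\bullet$ be a minimal projective resolution of the left $\Gamma^e$-module $\Gamma$.

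The pullback of a coherent sheaf along $\pr_1$ is flat over the second factor. Thus $\Gamma\otimes_RO$ is flat over the second copy of $R$, and each $P_j$ is a flat right $\Gamma$-module. Therefore $P_\bullet\otimes_\Gamma T_b$ resolves $T_b$. The functor $-\otimes_\Gamma T_b$ sends $\Gamma e_a\boxtimes e_c\Gamma$ to $\Gamma e_a$ if $c=b$ and to zero otherwise, and it sends radical maps between these modules to radical maps. Hence $P_\bullet\otimes_\Gamma T_b$ is the minimal projective resolution of $T_b$. Since this holds for all $b$, we have $P_j=0$ when $j$ exceeds the global dimension. The argument for $S_a$ is symmetric.

The central element $\pr_1^*z_k-\pr_2^*z_k$ annihilates $\Gamma$, so it is null-homotopic on $P_\bullet$. By coherence, the finite resolution and the homotopies extend to a neighborhood of $(o,o)$.
\end{proof}

Let $c_{ab}$ be the alternating sum of the multiplicities of $\Gamma e_a\boxtimes e_b\Gamma$ in the $P_j$. By (3) we have
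\begin{equation}\label{euler}
\chi[S_a]=\sum_bc_{ab}[e_b\Gamma].
\end{equation}

\subsection{Continuous families}
Fix sections $\gamma_1,\dots,\gamma_r$ which generate $\Gamma$ as an $\OO_Y$-module. For $y\in Y$, we denote by $\Gamma(y)$ the fiber of $\Gamma$ at $y$, which is a finite-dimensional algebra.

\begin{definition}
A \emph{family of right $\Gamma$-modules} on a metrizable space $T$ consists of a continuous map $\sigma:T\to Y$, a complex vector bundle $V$ on $T$, and a right $\Gamma(\sigma(t))$-module structure on each fiber $V_t$, such that each $\gamma_k$ acts continuously on $V$. Families of left modules are defined in the same way.
\end{definition}

For example, $S_a$ and $T_a$ are families on a point. Let $(\sigma,V)$ be a family of right modules on $T$, and $(\sigma',W)$ a family of left modules on $T'$. We define a complex $C(V,W)$ on $T\times T'$ by
\[
C(V,W)_{(t,t')}:=V_t\otimes_{\Gamma(\sigma(t))}P_\bullet(\sigma(t),\sigma'(t'))\otimes_{\Gamma(\sigma'(t'))}W_{t'},
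\]
where the middle factor is the fiber of $P_\bullet$. Its terms are direct sums of the vector bundles $Ve_a\boxtimes e_bW$. The differentials are combinations of the operators $\gamma_k\otimes\gamma_l$ with continuous coefficients, so they are continuous. By Proposition \ref{diag}(2), the complex is exact wherever $\sigma(t)\ne\sigma'(t')$. Hence it has a class
\[
[V,W]\in K^0_{T\times_YT'}(T\times T').
\]

To compute this class we use the following result from invariant theory. It is the retraction onto the Kempf-Ness set, in the case where that set is a point.

\begin{theorem}[\cite{ne,sc}]\label{kn}
Let $G$ be a complex reductive group with a maximal compact subgroup $G_c$, and let $\mathcal R$ be a closed $G$-stable subvariety of a finite-dimensional representation of $G$. If the closure of every orbit in $\mathcal R$ contains $0$, then there is a $G_c$-equivariant deformation retraction of $\mathcal R$ onto $0$.
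\end{theorem}

The next proposition is the main step of this paper.

\begin{proposition}\label{key}
Let $(\sigma,V)$ and $(\sigma',W)$ be families as above.
\begin{enumerate}
\item If $T$ is compact and $\sigma(T)=\{o\}$, then $[V,W]=\sum_a[Ve_a]\times[S_a,W]$.
\item If $T'$ is compact and $\sigma'(T')=\{o\}$, then $[V,W]=\sum_a[V,T_a]\times[e_aW]$.
\end{enumerate}
Both equalities hold in K-theory with supports in $T\times_YT'$.
\end{proposition}
\begin{proof}
By symmetry it suffices to prove (1). We may assume that each $Ve_a$ has constant rank $r_a$. Write $\Gamma(o)=\bigoplus_a\C e_a\oplus J$, where $J$ is the radical. Let $\mathcal R$ be the set of right $\Gamma(o)$-module structures on $D:=\bigoplus_a\C^{r_a}$ for which each $e_a$ acts as the projection onto $\C^{r_a}$. It is a closed subvariety of $\Hom_\C(J,\End_\C D)$, stable under $G:=\prod_a\mathrm{GL}_{r_a}(\C)$. The point $0$ is the semisimple module $\bigoplus_aS_a^{r_a}$. Every module degenerates to the direct sum of its composition factors, so every orbit closure contains $0$. By Theorem \ref{kn}, there is a contraction of $\mathcal R$ which is equivariant under $G_c:=\prod_a\mathrm U(r_a)$.

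Choose hermitian metrics on the bundles $Ve_a$. Their unitary frames form a principal $G_c$-bundle $\widetilde T\to T$, and the module structures on the fibers of $V$ amount to an equivariant map $\widetilde T\to\mathcal R$. Composing with the contraction gives a family on $T\times[0,1]$, still lying over $o$, which joins $V$ to the semisimple family $V':=\bigoplus_aVe_a\otimes_\C S_a$.

The associated complex on $T\times[0,1]\times T'$ is exact outside $T\times[0,1]\times\sigma'^{-1}(o)$. Hence $[V,W]=[V',W]$ with the stated supports. Finally, $C(V',W)=\bigoplus_aVe_a\boxtimes C(S_a,W)$.
\end{proof}

\subsection{Families on a resolution of singularities}
We will apply Proposition \ref{key} to the following holomorphic families.

\begin{definition}
A \emph{resolution datum} for $\Gamma$ consists of a projective resolution of singularities $\pi:X\to Y$, holomorphic vector bundles $V$ and $W$ on $X$ with a right and a left action of $\pi^*\Gamma$ respectively, and a smooth dense Zariski open subset $Y^\circ\subset Y\setminus\{o\}$. We require that, over $Y^\circ$, the map $\pi$ is an isomorphism, $V$ and $W$ are locally projective over $\Gamma$, and $V\otimes_\Gamma W$ is a vector bundle of nowhere zero rank.
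\end{definition}

For a coherent sheaf $F$ on $Y$, let $\widetilde F$ be the quotient of $\pi^*F$ by its torsion. Given finitely many such sheaves, one can choose $\pi$ so that all the $\widetilde F$ are locally free, and so that $\pi$ is an isomorphism over the locus where $Y$ is smooth and all the $F$ are locally free. This follows from \cite{ro} and Hironaka's theorem. Thus we have the following examples.

\begin{example}\label{data}
(1) We can always take $V=W=\widetilde\Gamma$. On $Y^\circ$ we have $V\otimes_\Gamma W=\Gamma$, whose rank is nowhere zero because $\Gamma$ is faithful.

(2) If $\Gamma=\End_R(M)$ with $M$ faithful, we can take $W=\widetilde M$ and its dual bundle $V=W^\vee$. Where $M$ is locally free, Morita theory shows that $V$ and $W$ are locally projective and that $V\otimes_\Gamma W=\OO$.
\end{example}

For a resolution datum we put
\[
E:=\pi^{-1}(o),\qquad Z:=X\times_YX,\qquad c:=[V,W]\in K^0_Z(X\times X).
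\]
Both projections $Z\to X$ are proper.

\begin{lemma}\label{generic}
The restriction of $c$ to $Y^\circ\times Y^\circ$ is the image of $[V\otimes_\Gamma W]\in K^0(Y^\circ)$ under the Thom isomorphism for the diagonal.
\end{lemma}
\begin{proof}
Tensoring with locally projective modules is exact. Hence, on $Y^\circ\times Y^\circ$, the holomorphic complex $C(V,W)$ resolves $\Delta_*(V\otimes_\Gamma W)$. Apply Proposition \ref{rr}(1).
\end{proof}

Let $j:K^*_E(X)\to K^*(X)$ be the map which forgets supports. We define
\begin{align*}
\Psi&:\KKK_0(\modd\Gamma)\to K^0(X),&[e_a\Gamma]&\mapsto[e_aW],\\
\Psi'&:\KKK_0(\fl\Gamma)\to K^0_E(X),&[S_a]&\mapsto[S_a,W].
\end{align*}
Taking alternating sums of the terms of the complexes gives
\begin{equation}\label{terms}
j[S_a,W]=\sum_bc_{ab}[e_bW],\qquad j[V,T_b]=\sum_ac_{ab}[Ve_a].
\end{equation}
In particular $j\Psi'=\Psi\chi$, by \eqref{euler}.

\section{General results for algebras of finite global dimension}\label{sec4}
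We now let $c$ act as a correspondence. Lemma \ref{generic} will show that its action is invertible on the invariant in question, and Proposition \ref{key} that the action factors through a Grothendieck group of $\Gamma$.

\subsection{Intersection cohomology}

\begin{theorem}\label{ih}
Let $\Gamma$ be a faithful module-finite $R$-algebra of finite global dimension with $s$ simple modules. Then $\IH^k(R)=0$ for odd $k$, and there is a surjection
\[
\Kbar_0(\Gamma)\otimes_\Z\Q\to\IH^*(R).
\]
In particular, $\sum_k\dim\IH^k(R)\le s-\rank\chi$.
\end{theorem}
\begin{proof}
Take the resolution datum of Example \ref{data}(1). By Proposition \ref{ic}(3), there are morphisms $\iota:\II\to R\pi_*\Q$ and $p:R\pi_*\Q\to\II$ with $p\iota=1$. The stalk of $R\pi_*\Q$ at $o$ has cohomology $H^*(E,\Q)$, so we can define
\[
h:\KKK_0(\modd\Gamma)\otimes\Q\to\IH^*(R),\qquad h(\xi):=p\bigl(\operatorname{ch}\Psi(\xi)|_E\bigr).
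\]
Its image lies in even degrees.

First we show that $h\chi=0$. Since $\Psi\chi=j\Psi'$, the class $\operatorname{ch}\Psi\chi(\xi)|_E$ lies in the image of
\[
H^*(i^!R\pi_*\Q)=H^*_E(X,\Q)\to H^*(E,\Q)=H^*(i^*R\pi_*\Q).
\]
By naturality, $h\chi(\xi)$ lies in the image of $H^*(i^!\II)\to H^*(i^*\II)$. This map is zero by Proposition \ref{ic}(2).

It remains to show that $h$ is surjective. Verdier duality gives an isomorphism
\[
H^{2d+k}_Z(X\times X,\Q)\cong\Hom(R\pi_*\Q,R\pi_*\Q[k]),
\]
compatible with restriction to open subsets $B\subset Y$. The morphism corresponding to a class $\eta$ acts on $H^*(\pi^{-1}B,\Q)$ by $\alpha\mapsto\int\eta\cdot\pr_1^*\alpha$, where we integrate over the first factor; see \cite[Section 8.6]{cg}. Let $\theta_k:R\pi_*\Q\to R\pi_*\Q[2k]$ correspond to the component of $\operatorname{ch}c$ in degree $2d+2k$. Let $\Theta$ be the endomorphism of $H^*(E,\Q)$ induced by $\sum_k\theta_k$.

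We have $p\theta_k\iota=0$ for $k<0$, by Proposition \ref{ic}(1). By Lemma \ref{generic}, over $Y^\circ$ the component of $\operatorname{ch}c$ in degree $2d$ is the class of the diagonal multiplied by the rank of $V\otimes_\Gamma W$. Hence $p\theta_0\iota$ is invertible over $Y^\circ$, and so it is invertible. Thus the endomorphism $p\Theta\iota$ of $\IH^*(R)$ is triangular with respect to the grading, with invertible diagonal blocks. In particular $p\Theta$ is surjective.

On the other hand, Proposition \ref{key}(2), applied to $V$ and $W|_E$, gives
\[
\operatorname{ch}c\,|_{X\times E}=\sum_a\operatorname{ch}[V,T_a]\times\operatorname{ch}(e_aW|_E)\quad\text{in }H^*_{E\times E}(X\times E,\Q).
\]
Every $\alpha\in H^*(E,\Q)$ extends to $\pi^{-1}B$ for some neighborhood $B$ of $o$. Since integration commutes with base change, we obtain
\[
\Theta(\alpha)=\sum_a\Bigl(\int_{\pi^{-1}B}\alpha\cdot\operatorname{ch}[V,T_a]\Bigr)\operatorname{ch}(e_aW|_E).
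\]
Therefore the image of $p\Theta$ is contained in the image of $h$, and $h$ is surjective.
\end{proof}

\subsection{The K-theory of the link}
\emph{In this subsection, $R$ is a domain with an isolated singularity, and $\Gamma=\End_R(M)$ has finite global dimension for a faithful module $M$.} We may assume that $M$ is basic, and we use the resolution datum of Example \ref{data}(2). Put $U':=X\setminus E$, and let $\rho:U'\to U$ be the restriction of $\pi$.

We take the ball so small that the proper real analytic function $|z|^2\circ\pi$ has no critical points on $U'$. Let $N\subset X$ be the preimage of a smaller closed ball. Then the inclusions $E\subset N\subset X$ and $X\setminus N\subset U'$ are homotopy equivalences.

The formula $\theta(\alpha):=\int c\cdot\pr_1^*\alpha$, with integration over the first factor, defines an endomorphism of the long exact sequence
\begin{equation}\label{les}
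\cdots\to K^*_E(X)\xrightarrow{\ j\ }K^*(X)\to K^*(U')\xrightarrow{\ \partial\ }K^{*+1}_E(X)\to\cdots.
\end{equation}
To describe it, we define
\begin{align*}
\Phi&:K^0(X)\to\KKK_0(\modd\Gamma),&\Phi(\alpha)&:=\textstyle\sum_a\bigl(\int_X\alpha\cdot[V,T_a]\bigr)[e_a\Gamma],\\
\Phi'&:K^0_E(X)\to\KKK_0(\fl\Gamma),&\Phi'(\beta)&:=\textstyle\sum_a\bigl(\int_X\beta\cdot[Ve_a]\bigr)[S_a].
\end{align*}
By \eqref{euler} and \eqref{terms}, we have $\Phi j=\chi\Phi'$.

\begin{lemma}\label{factor}
We have $\theta=\Psi\Phi$ on $K^0(X)$ and $\theta=\Psi'\Phi'$ on $K^0_E(X)$. On $K^1(X)$ and $K^1_E(X)$ we have $\theta=0$.
\end{lemma}
\begin{proof}
For $\alpha\in K^*(X)$, base change and Proposition \ref{key}(2) give
\[
\theta(\alpha)|_E=\sum_a\Bigl(\int_X\alpha\cdot[V,T_a]\Bigr)[e_aW|_E].
\]
Restriction to $E$ is an isomorphism and $K^1(\mathrm{pt})=0$, so the assertions for $K^*(X)$ follow.

Next, both $c$ and $\sum_a[Ve_a]\times[S_a,W]$ define elements of $K^0_{N\times N}(N\times X)$, because $Z\cap(N\times X)\subset N\times N$. Restriction to $K^0_{E\times N}(E\times X)$ is an isomorphism, and their restrictions agree by Proposition \ref{key}(1). Hence the two elements are equal. Multiply them by $\pr_1^*\beta$, where $\beta\in K^*_E(X)=K^*_E(N)$. By excision this gives an equality in $K^*_{E\times N}(X\times X)$, and integration yields
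\[
\theta(\beta)=\sum_a\Bigl(\int_X\beta\cdot[Ve_a]\Bigr)[S_a,W]\quad\text{in }K^*_N(X).
\]
Since $K^*_E(X)\to K^*_N(X)$ is an isomorphism, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{unit}
The endomorphism $\rho_!\theta^2\rho^*$ of $K^*(U)$ is bijective.
\end{lemma}
\begin{proof}
The maps $\rho\,\pr_1$ and $\rho\,\pr_2$ from $U'\times U'$ to the manifold $U$ agree on $Z\cap(U'\times U')$, so they are homotopic on a neighborhood of this set. Hence $\theta$ is $K^*(U)$-linear on $K^*(U')$. By the projection formula, $\rho_!\theta^2\rho^*$ is multiplication by $u:=\rho_!\theta^2(1)\in K^0(U)$. Over $Y^\circ$, the map $\rho$ is an isomorphism and $\theta$ is the identity by Lemma \ref{generic}. Thus $u$ has rank one. Since $U$ has the homotopy type of a finite complex, $u-1$ is nilpotent and $u$ is a unit.
\end{proof}

On holomorphic classes, $\Phi$ is a direct image.

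\begin{lemma}\label{push}
For a holomorphic vector bundle $\FF$ on $X$, we have
\[
\Phi[\FF]=\sum_q(-1)^q[H^q],\qquad\text{where } H^q:=\bigl(R^q\pi_*(\FF\otimes V)\bigr)_o\in\modd\Gamma.
\]
\end{lemma}
\begin{proof}
The modules $H^q$ are finitely generated by Grauert's theorem. Let $Q_\bullet:=P_\bullet\otimes_\Gamma T_a$ be the projective resolution of $T_a$. The complex $\FF\otimes C(V,T_a)=(\FF\otimes V)\otimes_\Gamma Q_\bullet$ is exact outside $E$, so its hypercohomology is the stalk at $o$ of its derived direct image. This is computed by a spectral sequence with terms $\Tor^\Gamma_k(H^q,T_a)$. Proposition \ref{rr}(2) therefore gives
\[
\int_X[\FF]\cdot[V,T_a]=\sum_{k,q}(-1)^{k+q}\dim\Tor_k^\Gamma(H^q,T_a).
\]
The right side is the coefficient of $[e_a\Gamma]$ in $\sum_q(-1)^q[H^q]$.
\end{proof}

We can now prove the main result of this subsection.

\begin{theorem}\label{link}
Let $R$ be a domain with an isolated singularity, and let $M$ be a faithful $R$-module such that $\Gamma=\End_R(M)$ has finite global dimension. Then the following hold.
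\begin{enumerate}
\item $\res:\KKK_0(\modd R)\to K^0(L)$ is an isomorphism.
\item $K^1(L)$ is free.
\item If $M$ is locally free on the punctured spectrum, then there is an exact sequence
\[
0\to K^1(L)\to\KKK_0(\fl\Gamma)\xrightarrow{\ \chi\ }\KKK_0(\modd\Gamma)\to K^0(L)\to0,
\]
whose last map sends $[e_a\Gamma]$ to $[e_aM|_L]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathsf U$ be the punctured spectrum of $R$. It is a connected regular quasi-affine scheme, so the elements of rank zero in the ring $\KKK_0(\mathsf U)$ are nilpotent. The normalization of a one-dimensional quotient domain of $R$ is $\C\{t\}$, and the sequence $0\to\C\{t\}\xrightarrow{t}\C\{t\}\to\C\to0$ shows that $[\C]=0$ in $\KKK_0(\modd R)$. Hence $\KKK_0(\modd R)\cong\KKK_0(\mathsf U)$ by localization.

(1) First we show that $\res$ is surjective. Let $\alpha\in K^0(U)$. Since $\theta$ vanishes on $K^1_E(X)$, we have $\partial\theta\rho^*\alpha=0$. Hence $\theta\rho^*\alpha$ extends to $X$. By Lemma \ref{factor}, the class $\theta^2\rho^*\alpha$ is then an integral combination of the $[e_aW|_{U'}]$. By Lemma \ref{unit}, the group $K^0(U)$ is therefore generated by the classes $\rho_![e_aW|_{U'}]$. These lie in the image of $\res$, since Proposition \ref{rr}(3) gives
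\[
\rho_![e_aW|_{U'}]=\sum_q(-1)^q\res\bigl[(R^q\pi_*e_aW)_o\bigr].
\]

Next suppose that $\res\xi=0$. Passing to syzygies, we can write $\xi=[F_1]-[F_2]$ with $F_1$ and $F_2$ locally free on $U$. Choose the resolution datum so that $\widetilde F_1$ and $\widetilde F_2$ are also locally free, and put $\alpha:=[\widetilde F_1]-[\widetilde F_2]\in K^0(X)$. Its restriction to $U'$ is $\rho^*\res\xi=0$. Thus $\alpha=j\beta$ for some $\beta$, and $\Phi(\alpha)=\chi\Phi'(\beta)$. Consider the homomorphism
\[
\lambda:\KKK_0(\modd\Gamma)\to\KKK_0(\mathsf U),\qquad [H]\mapsto[(H\otimes^{\mathbf L}_\Gamma M)|_{\mathsf U}].
\]
It kills modules of finite length, so $\lambda\Phi(\alpha)=0$.

The natural maps $F_k\otimes R^q\pi_*V\to R^q\pi_*(\widetilde F_k\otimes V)$ are isomorphisms on $U$. Hence Lemma \ref{push} gives
\[
0=\lambda\Phi(\alpha)=\xi|_{\mathsf U}\cdot v,\qquad\text{where } v:=\lambda\Phi[\OO_X].
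\]
At the generic point of $\Spec R$, the modules $(R^q\pi_*V)_o$ vanish for $q>0$, and the natural map $\Hom_R(M,R)\to(\pi_*V)_o$ is an isomorphism. So $v$ has rank one by Morita theory, and is a unit. It follows that $\xi=0$.

(2) Let $\alpha\in K^1(U)$ be a torsion element. Since $\KKK_0(\fl\Gamma)$ is free, $\Phi'\partial\rho^*\alpha=0$. Hence $\partial\theta\rho^*\alpha=\Psi'\Phi'\partial\rho^*\alpha=0$, and $\theta\rho^*\alpha$ extends to $X$. Since $\theta$ vanishes on $K^1(X)$, we get $\theta^2\rho^*\alpha=0$. Thus $\alpha=0$ by Lemma \ref{unit}. As $K^1(L)$ is finitely generated, it is free.

(3) The module $M$ gives a Morita equivalence over $\mathsf U$, so $\lambda$ induces an isomorphism $\Kbar_0(\Gamma)\cong\KKK_0(\mathsf U)$. Together with (1), this identifies $\Coker\chi$ with $K^0(L)$ as stated.

We can choose the resolution datum with $Y^\circ=U=U'$. Then $\theta$ is the identity on $K^*(U)$ by Lemma \ref{generic}. Since $\theta$ vanishes on $K^1(X)$, the map $K^1(X)\to K^1(U)$ is zero. So $\partial$ identifies $K^1(U)$ with the kernel of $j:K^0_E(X)\to K^0(X)$. The identities $\chi\Phi'=\Phi j$ and $j\Psi'=\Psi\chi$ give maps
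\[
\Ker j\xrightarrow{\ \Phi'\ }\Ker\chi\xrightarrow{\ \Psi'\ }\Ker j.
\]
Their composite is the identity, because $\Psi'\Phi'\partial=\theta\partial=\partial\theta=\partial$. Hence $K^1(L)$ is a direct summand of the free group $\Ker\chi$. Now $\chi$ is a square matrix and the odd-dimensional closed manifold $L$ has Euler characteristic zero, so
\[
\rank\Ker\chi=\rank\Coker\chi=\rank K^0(L)=\rank K^1(L).
\]
Therefore $\Phi'\partial:K^1(L)\to\Ker\chi$ is an isomorphism.
\end{proof}

\section{Applications}\label{sec5}

\subsection{Representation-finite orders}
We return to Question \ref{q}. In the next statement, $R$ itself may have a non-isolated singularity.

\begin{theorem}\label{order}
Let $R$ be a Cohen-Macaulay domain and $\Lambda$ an $R$-order with at most an isolated singularity. Suppose that $\CM\Lambda$ or $\OCM\Lambda$ is of finite type, or that $\CM\Lambda$ has an $l$-cluster tilting module for some $l$. Then $\IH^*(R)$ vanishes in odd degrees and is a quotient of $\KKK_0(\CM\Lambda)\otimes_\Z\Q$.
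\end{theorem}
\begin{proof}
Combine Proposition \ref{gldim} and Theorem \ref{ih}.
\end{proof}

For $\Lambda=R$, the relations have a purely topological description.

\begin{corollary}\label{relations}
Let $R$ be a Cohen-Macaulay domain with an isolated singularity, and suppose that $\Lambda=R$ satisfies one of the hypotheses of Theorem \ref{order}. Then the following hold.
\begin{enumerate}
\item $\KKK_0(\CM R)\cong K^0(L)$. For $F,F'\in\CM R$, we have $[F]-[F']\in\Ex(\CM R)$ if and only if the vector bundles $F|_L$ and $F'|_L$ are stably isomorphic.
\item If $\CM R$ is of finite type, then the linear dependencies among the AR relations form a free abelian group of rank $\rank K^1(L)-1$. In particular, the AR relations are a basis of $\Ex(\CM R)$ if and only if $L$ is a rational homology sphere.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Every module has a finite resolution by Cohen-Macaulay modules, so $\KKK_0(\CM R)\cong\KKK_0(\modd R)$. Apply Proposition \ref{gldim}(1) and Theorem \ref{link}(1).

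(2) If there are $s$ indecomposables, then there are $s-1$ AR sequences. By Theorem \ref{butler} and (1), their relations span a subgroup of rank $s-\rank K^0(L)$. Finally, $\rank K^0(L)=\rank K^1(L)$ is half the sum of the Betti numbers of $L$.
\end{proof}

Linear independence of the AR relations is a hypothesis in Holm's computation of $\KKK_1(\modd R)$ \cite{ho}. Part (2) determines when it holds.

\subsection{Centers and the number of simple modules}
Theorem \ref{ih} has the following global form.

\begin{corollary}\label{center}
Let $A$ be a prime $\C$-algebra of finite global dimension which is a finite module over a finitely generated center $A_0$. Then, at each closed point $y$ of $\Spec A_0$, the local intersection cohomology vanishes in odd degrees, and its total dimension is at most the number of simple $A$-modules with central character $y$.
\end{corollary}
\begin{proof}
The ring $A_0$ is a domain, and we may assume that it has positive dimension. The analytic local ring $R$ at $y$ is reduced, equidimensional and flat over $A_0$. The algebra $\Gamma:=A\otimes_{A_0}R$ is faithful, and its simple modules are those of $A$ with central character $y$. By flatness they have finite projective dimension over $\Gamma$. Hence $\Gamma$ has finite global dimension, and Theorem \ref{ih} applies.
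\end{proof}

The next example shows that the bound is sharp.

\begin{example}\label{det}
Let $0<r<m\le m'$, and let $R$ be the analytic local ring at the origin of the variety of linear maps $\C^{m'}\to\C^m$ of rank at most $r$. This variety has a small resolution which is a vector bundle over the Grassmannian of $r$-planes in $\C^m$. Hence $\IH^*(R)$ is the cohomology of the Grassmannian, of total dimension $\binom mr$. By Theorem \ref{ih}, every faithful module-finite $R$-algebra of finite global dimension has at least $\binom mr$ simple modules. The non-commutative desingularization of Buchweitz, Leuschke and Van den Bergh \cite{blv} has exactly $\binom mr$, so it has the smallest possible number.
\end{example}

\subsection{Threefold singularities}
Finally we use the integral information in Theorem \ref{link}(2).

\begin{theorem}\label{three}
Let $R$ be a three-dimensional domain with an isolated singularity which has a non-commutative resolution. Then the following hold.
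\begin{enumerate}
\item $H_2(L,\Z)$ is torsion-free.
\item If $R$ is a complete intersection, then $L$ is diffeomorphic to a connected sum of $k\ge0$ copies of $S^2\times S^3$, and $\KKK_0(\CM R)\cong\Z^{k+1}$.
\end{enumerate}
In particular, $\C\{x,y,z,w\}/(x^2+y^3+z^3+w^3)$ has no non-commutative resolution.
\end{theorem}
\begin{proof}
(1) Consider the Atiyah-Hirzebruch spectral sequence of the connected oriented $5$-manifold $L$. Its differentials vanish on $H^0$ and have torsion image, so none of them affects $H^3(L,\Z)$ or $H^5(L,\Z)=\Z$. Thus $K^1(L)$ has a subgroup $F^3$ with an exact sequence
\[
0\to H^5(L,\Z)\to F^3\to H^3(L,\Z)\to0.
\]
The manifold $L$ is stably complex, being a real hypersurface with trivial normal bundle in $U$. Integration $K^1(L)\to\Z$ sends a generator of $H^5(L,\Z)$ to $\pm1$, so the sequence splits. By Theorem \ref{link}(2), the group $H^3(L,\Z)\cong H_2(L,\Z)$ is torsion-free.

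(2) The link is simply connected \cite{ha}. It has trivial normal bundle in a sphere, so it is spin. By Smale's classification \cite{sm}, a closed simply connected spin $5$-manifold with $H_2\cong\Z^k$ is a connected sum of $k$ copies of $S^2\times S^3$. Then $K^0(L)\cong\Z^{k+1}$, and Theorem \ref{link}(1) applies.

For the last assertion we use the formula of Brieskorn and Pham \cite[Theorem 9.1]{mi}. The eigenvalues of the monodromy of $x^2+y^3+z^3+w^3$ are the eight products $-\zeta_1\zeta_2\zeta_3$, where each $\zeta_k$ is a primitive cube root of unity. Hence the characteristic polynomial is
\[
\delta(t)=(t+1)^2(t^2-t+1)^3.
\]
By the Wang sequence \cite[Section 8]{mi}, the group $H_2(L,\Z)$ is finite of order $|\delta(1)|=4$. So (1) fails for this singularity.
\end{proof}

The hyperplane section $w=0$ of this singularity is the Du Val singularity $D_4$. It is therefore an isolated compound Du Val singularity, and hence Gorenstein and terminal \cite{re}.

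\end{document}
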